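\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conA}{Assumption A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\er}{\hfill$\diamondsuit$}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\Hp}{H_{\rm p}}
\newcommand{\He}{H^\eps_{\rm eff}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title{\LARGE\bf Coulomb dynamics with renormalized mass and charge from an interacting massless field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Coulomb dynamics of $N$ quantum particles from a lattice model in which they are coupled only to a massless, \emph{self-interacting} Bose field. The charges are arbitrary, the self-interaction is weak but fixed, and all estimates are uniform in the volume, with no infrared condition. In the limit of slow hopping both the masses and the charges are renormalized at leading order. The proof combines a second order adiabatic theorem without gap condition with singular integral estimates for the non-Gaussian ground state of the field.
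\end{abstract}

\section{Introduction}

The masses and charges in the Coulomb Hamiltonian are not expected to be those of the field theory from which it arises. For slow and well separated particles, the coupling to a massless field should show up in three ways.
\begin{itemize}
\item Each particle drags a deformation of the field along. This changes its dispersion relation.
\item The deformations belonging to different particles overlap. This produces an inverse square force.
\item If the field interacts with itself, its vacuum is a polarizable medium. The strength of the force is then set by a renormalized charge.
\end{itemize}
The derivations of effective $N$-body dynamics from a massless quantum field that we know of treat free fields, where the third effect is absent, and scalings in which the first one is a small correction. Here we obtain all three effects at leading order. The model is a lattice version of the massless Nelson model, with a self-interaction of the field that extends over all of space.

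A simple balance explains our scaling. Let the field propagate at speed one and consider particles of mass $m$, speed $\eps\ll1$ and charge of order one. Kinetic and Coulomb energy are comparable at distance $1/(m\eps^2)$. Teufel \cite{T2} takes $m\sim\eps^{-2}$. The de Broglie wavelength is then much smaller than the size of a charge, and the dispersion relation is not renormalized at leading order. He raises the problem of deriving dynamics with renormalized dispersion, as Kunze and Spohn \cite{KS} did for classical charges with $m\sim1$. We take $m\sim\eps^{-1}$. The de Broglie wavelength is now comparable to the size of a charge, so the renormalization is visible. Distances are of order $\eps^{-1}$ and times of order $\eps^{-2}$.

We turn to the model. Let $\Lambda=(\Z/M\Z)^3$ and let $X$ be the Euclidean space of real functions on $\Lambda$ with sum zero. For $\phi\in X$ and $\nu=1,2,3$ put $\nabla\phi(y,\nu)=\phi(y+\hat\nu)-\phi(y)$. The field Hamiltonian on $\mathcal H_{\rm f}=L^2(X)$ is
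\[
H_{\rm f}=-\tfrac12\Delta_\phi+\sum_{y,\nu}V\big(\nabla\phi(y,\nu)\big),
\]
where $V$ is smooth and even, and
\begin{equation}\label{V}
\sup|V''-1|\le\eta,\qquad \sup|V'''|<\infty .
\end{equation}
For $V(r)=r^2/2$ this is the free massless field with one-boson energy $\omega=(\nabla^*\nabla)^{1/2}$. The lattice is the ultraviolet cutoff, and omitting the constant mode amounts to a uniform neutralizing background. We allow $M$ to be arbitrarily large for fixed $\eps$, so the finite volume gap is of no use.

A configuration of the particles is a point $x=(x_1,\dots,x_N)\in\Lambda^N$. We call the $6N$ unit vectors $k\in\Z^{3N}$ \emph{hops}, and set $w_k=1/(2m_j)$ if $k$ moves particle $j$. On $\ell^2(\Lambda^N;\mathcal H_{\rm f})$ we consider
\begin{equation}\label{H}
H^\eps=\eps\Hp+H_0,\quad (\Hp\psi)(x)=-\sum_kw_k\psi(x+k),\quad H_0(x)=H_{\rm f}+\sum_{j=1}^Ne_j\phi(x_j).
\end{equation}
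The numbers $m_j>0$ and $e_j\in\R$ are arbitrary and fixed, and the total charge need not vanish. All terms in (\ref{H}) are local, and none couples two particles.

For fixed $x$ the operator $H_0(x)$ has a unique positive normalized ground state $\Omega_x$, with energy $E(x)$. The states without free bosons form the range of the isometry
\[
(\I\psi)(x)=\psi(x)\,\Omega_x,\qquad \psi\in\ell^2(\Lambda^N).
\]
Their motion is described by two kinds of constants, which do not depend on $\eps$. The first is the overlap $Z_j$ of the ground states belonging to particle $j$ alone at two neighboring sites. The second is the stiffness $\kappa$ of the interacting vacuum,
\begin{equation}\label{kappa}
\kappa\,\delta_{\nu\nu'}=\partial_{\theta_\nu}\partial_{\theta_{\nu'}}\Big|_{\theta=0}M^{-3}\inf{\rm spec}\Big(-\tfrac12\Delta_\phi+\sum_{y,\lambda}V\big(\nabla\phi(y,\lambda)+\theta_\lambda\big)\Big).
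\end{equation}
By lattice symmetry $Z_j$ does not depend on the two sites, and the Hessian in (\ref{kappa}) is indeed a multiple of the identity. Let $\Phi_\tau$ be the flow of the classical Hamiltonian
\begin{equation}\label{h}
h(q,p)=-\sum_{j,\nu}\frac{Z_j}{m_j}\cos p_{j\nu}+V_{\rm C}(q),\qquad V_{\rm C}(q)=-\sum_{i<j}\frac{e_ie_j}{4\pi\kappa|q_i-q_j|}.
\end{equation}
It describes particles with masses $m_j/Z_j$ and charges $e_j/\sqrt\kappa$. As always for a scalar field, like charges attract.

Our main result is Theorem \ref{main}. Let $\eta$ be smaller than an absolute constant, and let $a(q,p)$ be a smooth cutoff to initial data that stay away from collisions. Then, uniformly in $M\ge\eps^{-2}$,
\begin{equation}\label{result}
\Big\|e^{-iH^\eps\tau/\eps^2}\,\I\,\Op(a)-\I\,\Op(a\circ\Phi_{-\tau})\,e^{-i\He\tau/\eps^2}\Big\|\le C\eps^{1/40}.
\end{equation}
Here $\Op(a)$ quantizes $a$ at position $q=\eps x$, and $\He$ is a Hamiltonian for the particles alone. Thus the field stays in its instantaneous ground state, while positions and momenta are transported by the renormalized Coulomb flow.

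Two obstacles have to be overcome. First, $\Omega_x$ is a coherent state only if the field is free. In our case there is no dressing transformation and no formula for $E(x)$, and next to a charge the field is far from the regime of linear response. We obtain the required information in Section 4, by coupling the diffusion processes associated with different ground states.

Second, the time scale is critical. A first order adiabatic theorem without gap, such as those of \cite{AE,Bo,T1,T2}, leaves an error of size at least $\eps^2$ per unit time. It therefore stops being useful just when the Coulomb force begins to act. In Section 2 we go one order further, under the hypothesis that soft excitations do not notice a hop. For the free field this is an algebraic fact. For the interacting field it holds because soft excitations created by a hop are almost linear in $\phi$, which we prove.

We close with a comparison to earlier work. Davies \cite{Da}, Hiroshima \cite{Hi}, and C\'ardenas and Mitrouskas \cite{CM} derive pair potentials from the Nelson model at weak coupling, in the last case without any cutoff. Teufel \cite{T2} treats fixed charges. Tenuta and Teufel \cite{TT} carry his analysis to second order and find the mass correction there, as a term of relative size $\eps^2$. For a single particle, dynamics with renormalized dispersion is derived in \cite{TS} for massive bosons and in \cite{BCFFS} for weakly coupled photons. The field is free in all these papers, and $\kappa=1$. The factor $Z_j$ is familiar from the small polaron theory of Lang and Firsov \cite{LF}.

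For classical gradient fields at equilibrium, the renormalization of the stiffness was established by Naddaf and Spencer \cite{NS}. From that subject we borrow the coupling by a common noise \cite{FS}, the Neumann series in weighted spaces of Conlon and Spencer \cite{CS}, and the use of variance estimates in two-scale expansions \cite{GO,AD}. Forward-backward stochastic equations are applied to Euclidean fields in \cite{BG}. The shifted resolvent in Section 2 goes back to \cite{T1}.

We do not treat bare masses of order one, strong anharmonicity, or collisions.

\section{A second order adiabatic theorem without gap condition}

\subsection{Assumptions and results}

In this section $\mathcal H_{\rm f}$ is any Hilbert space. The $H_0(x)$ are any self-adjoint operators on it for which $E(x)=\inf{\rm spec}\,H_0(x)$ is an eigenvalue, with a normalized eigenvector $\Omega_x$. Put
\[
K_x=H_0(x)-E(x),\qquad Q_x=1-|\Omega_x\rangle\langle\Omega_x|,\qquad Z_k(x)=\langle\Omega_x,\Omega_{x+k}\rangle .
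\]
We let $E$, $K$, $Q$ act fiberwise, so that $H^\eps=\eps\Hp+E+K$. The effective Hamiltonian on $\ell^2(\Lambda^N)$ is
\begin{equation}\label{Heff}
\He=E+\eps A_1+\eps^2A_2,\quad A_1=\I^*\Hp\I,\quad A_2=-\int_0^\infty\I^*\Hp e^{-sK}Q\Hp\I\,ds .
\end{equation}
With $\gamma_{lk}(x)=\int_0^\infty\langle\Omega_{x+l},e^{-sK_x}Q_x\Omega_{x+k}\rangle\,ds$ this reads
\begin{align*}
(A_1\psi)(x)&=-\sum_kw_kZ_k(x)\psi(x+k),\\
(A_2\psi)(x)&=-\sum_{k,l}w_kw_l\,\gamma_{lk}(x-l)\,\psi(x-l+k).
\end{align*}
The first order correction to the ground state is built from the vectors
\[
\Xi_k(x)=\int_0^\sigma e^{-sK_x}Q_x\Omega_{x+k}\,ds,\qquad\sigma=\eps^{-3/2},\quad 0<\eps\le1 .
\]

\begin{conA}
There are $C<\infty$, $\alpha\in(0,\frac13]$ and $\mathcal G\subset\Lambda^N$ such that, for all hops $k,l$, condition {\rm(i)} holds for all $x$, and {\rm(ii)}, {\rm(iii)} hold for all $x$ at most five hops away from $\mathcal G$.
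\begin{enumerate}
\item[\rm(i)] $\|e^{-sK_x}Q_x\Omega_{x+k}\|\le C(1+s)^{-9/10}$ for $s\ge0$.
\item[\rm(ii)] $|E(x+k)-E(x)|\le C\eps^{3/2}$.
\item[\rm(iii)] $\big\|\eps(K_x+\eps)^{-1}Q_x\big(\Xi_k(x+l)-Z_l(x+k)\,\Xi_k(x)\big)\big\|\le C\eps^\alpha$.
\end{enumerate}
\end{conA}

Condition (i) takes the place of the gap. It bounds the integrand of $\gamma_{lk}$ by $C^2(1+s/2)^{-9/5}$, so $A_2$ is bounded and self-adjoint. Condition (ii) says that the forces are weak. Condition (iii) says that a hop multiplies the low energy part of $\Xi_k$ by the same factor as the ground state.

\begin{thm}\label{adiab}
Assume {\bf A}. Let $\psi(t)\in\ell^2(\Lambda^N)$ be continuously differentiable in $t\geq0$ and supported in $\mathcal G$, with $\|\psi(t)\|\le1$. Then
\[
\big\|e^{-iH^\eps t}\I\psi(0)-\I\psi(t)\big\|\le C'\Big(\eps^\alpha(1+\eps^2t)+\int_0^t\big\|(i\partial_s-\He)\psi(s)\big\|\,ds\Big),
\]
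where $C'$ depends only on $C$, $N$ and the $w_k$.
\end{thm}

\subsection{Proof of Theorem \ref{adiab}}

Define
\[
Y_1=-\int_0^\sigma e^{-sK}Q\Hp\I\,ds,\qquad\Gamma=Q\Hp Y_1-Y_1A_1,\qquad Y_2=-(K+\eps)^{-1}\Gamma,
\]
and $\I_\eps=\I+\eps Y_1+\eps^2Y_2$. We have $(Y_1\psi)(x)=\sum_kw_k\psi(x+k)\Xi_k(x)$, and hence
\[
(\Gamma\psi)(x)=-\sum_{k,l}w_kw_l\,\psi(x+k+l)\,Q_x\big(\Xi_k(x+l)-Z_l(x+k)\Xi_k(x)\big).
\]
By (i), $\|Y_1\|=\mathcal O(\sigma^{1/10})=\mathcal O(\eps^{-3/20})$. By (iii), $Y_2=\mathcal O(\eps^{\alpha-1})$ on functions supported within two hops of $\mathcal G$. On such functions $\I_\eps-\I=\mathcal O(\eps^\alpha)$.

Since $KY_1=(e^{-\sigma K}-1)Q\Hp\I$ and $KY_2=-\Gamma-\eps Y_2$, we find
\begin{align*}
H^\eps\I_\eps-\I_\eps\He={}&\eps\,e^{-\sigma K}Q\Hp\I+\eps^2\I(\I^*\Hp Y_1-A_2)+\eps[E,Y_1]+\eps^2[E,Y_2]\\
&+\eps^3\big(\Hp Y_2-Y_2-Y_2A_1-Y_1A_2-\eps Y_2A_2\big).
\end{align*}
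Apply this to a function supported in $\mathcal G$. By (i) the first two terms are of order $\eps^{47/20}$ and $\eps^2\sigma^{-4/5}$. By (ii) the commutator terms are of order $\eps^{47/20}$ and $\eps^{5/2+\alpha}$. The second line is of order $\eps^{2+\alpha}$. So the sum is $\mathcal O(\eps^{2+\alpha})$, and the theorem follows by integrating
\[
\frac{d}{ds}e^{iH^\eps s}\I_\eps\psi(s)=ie^{iH^\eps s}\Big((H^\eps\I_\eps-\I_\eps\He)-\I_\eps(i\partial_s-\He)\Big)\psi(s).\tag*{$\square$}
\]

\section{Effective dynamics for the anharmonic Nelson model}

We return to the model (\ref{H}). From now on $\eta\le\eta_0$, where $\eta_0\in(0,\frac14)$ is an absolute constant fixed in Lemma \ref{resp}. Constants may depend on $N$, the $e_j$, the $m_j$ and $\sup|V'''|$, but never on $M$ or $\eps$. We identify $\Lambda$ with a cube centered at the origin and write $d(x)=\min_{i\ne j}|x_i-x_j|$, with the torus distance.

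The next two propositions contain what we need to know about the field. They are proved in Section 4.

\begin{prop}\label{dress}
We have $1/C\le Z_j\le1$, and {\bf A}\,{\rm(i)} holds. If $d(x)\ge L\ge1$, $k$ is a hop of particle $j$, and $l,l'$ are any hops, then
\begin{gather}
|Z_k(x)-Z_j|\le CL^{-9/10},\qquad|Z_k(x+l)-Z_k(x)|\le CL^{-19/10},\label{Zest}\\
|\gamma_{lk}(x+l')-\gamma_{lk}(x)|\le CL^{-9/10}.\label{gest}
\end{gather}
For every $d_0>0$ the estimate {\bf A}\,{\rm(iii)} holds with $\alpha=1/40$ and $C=C(d_0)$ whenever $d(x)\ge d_0/\eps$.
\end{prop}

\begin{prop}[Coulomb's law]\label{coul}
We have $|\kappa-1|\le2\eta$, and $|E(x+k)-E(x)|\le C$ for all $x$. If $d(x)\ge L\geq1$, $M\ge L^2$ and $|x_j|\le M/10$ for all $j$, then
\[
\big|E(x+k)-E(x)-k\cdot\nabla V_{\rm C}(x)\big|\le CL^{-21/10}.
\]
\end{prop}

For $a\in C_{\rm c}^\infty(\R^{3N}\times\mathbb T^{3N})$ with Fourier series $a(q,p)=\sum_na_n(q)e^{in\cdot p}$ we set
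\[
\Op(a)=\sum_{n\in\Z^{3N}}a_n(\eps x)\,T_n,\qquad(T_n\psi)(x)=\psi(x+n).
\]
Clearly $\|\Op(a)\|\le\sum_n\sup|a_n|$.

\begin{thm}\label{main}
Let $V$ be smooth and even and satisfy (\ref{V}) with $\eta\le\eta_0$, and let $e_j\in\R$, $m_j>0$. Given $a\in C_{\rm c}^\infty(\R^{3N}\times\mathbb T^{3N})$ and $\tau_0,d_0>0$, there are $C<\infty$ and $\eps_0>0$ with the following property.

Let $\eps\le\eps_0$ and $M\ge\eps^{-2}$. Suppose that along all trajectories of (\ref{h}) starting in ${\rm supp}\,a$ the particles keep a distance of at least $d_0$ up to time $\tau_0$. Then for $0\le\tau\le\tau_0$ and $t=\tau/\eps^2$,
\begin{align}
\Big\|\Big(e^{-iH^\eps t}\,\I-\I\,e^{-i\He t}\Big)\Op(a)\Big\|&\le C\eps^{1/40},\label{main1}\\
\Big\|e^{-i\He t}\,\Op(a)-\Op(a\circ\Phi_{-\tau})\,e^{-i\He t}\Big\|&\le C\eps^{1/10}.\label{main2}
\end{align}
In particular (\ref{result}) holds.
\end{thm}

\begin{rem}
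Let $(q,p)$ be the starting point of a trajectory without collisions, and let $\psi(x)$ be the normalized wave packet proportional to $g(\eps^{1/2}(x-q/\eps))e^{ip\cdot x}$, with $g\in C_{\rm c}^\infty$. Then $\Op(a)\psi=a(q,p)\psi+\mathcal O(\eps^{1/2})$. Choose $a$ with small support and $a(q,p)=1$. The theorem shows that, in the state $e^{-iH^\eps\tau/\eps^2}\I\psi$, the rescaled positions $\eps x$ lie in any given neighborhood of the classical positions at time $\tau$, with probability tending to one.\er
\end{rem}

\begin{rem}
Neither renormalization is trivial. We have $Z_j<1$ whenever $e_j\ne0$, and for the free field $Z_j=\exp(-e_j^2\,{\rm tr}\,\omega^{-1}/12M^3)$. For $V(r)=r^2/2+\lambda(1-\cos r)$, expanding (\ref{kform}) below around the free field gives
\[
\kappa=1+\lambda\exp(-{\rm tr}\,\omega/12M^3)+\mathcal O(\lambda^2).
\]
This differs from the free value $1$ and from the classical value $V''(0)=1+\lambda$.

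The constants $Z_j$ and $\kappa$ are those of the given volume. They stay in fixed compact subsets of $(0,\infty)$. We do not prove that they converge as $M\to\infty$, and the theorem does not require it. We have not tried to optimize the exponents.\er
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a_\tau=a\circ\Phi_{-\tau}$. For $\tau\le\tau_0$ these functions are supported in a fixed compact set on which $d(q)\ge d_0$, and their derivatives are uniformly bounded. Their Fourier coefficients $a_n$ therefore decay faster than any power of $n$, and terms with $|n|>\eps^{-1/2}$ contribute $\mathcal O(\eps^\infty)$ below. For the other terms, Proposition \ref{coul} gives
\[
[E,a_nT_n]=-\eps^2a_n(\eps x)\Big(n\cdot\nabla V_{\rm C}(\eps x)+\mathcal O(|n|\eps^{1/10}+|n|^2\eps)\Big)T_n .
\]
The operator $\eps A_1+\eps^2A_2$ is a finite sum of terms $c(x)T_m$, and
\[
[cT_m,a_nT_n]=\Big(c(x)\big(a_n(\eps x+\eps m)-a_n(\eps x)\big)+a_n(\eps x)\big(c(x)-c(x+n)\big)\Big)T_{m+n}.
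\]
For $c=-\eps w_kZ_k$ and $m=k$, the bracket equals $-\eps^2w_kZ_j\,k\cdot\nabla a_n(\eps x)$ up to an error of order $\eps^{2+9/10}$, by (\ref{Zest}). For the coefficients of $\eps^2A_2$ the whole bracket is of this order, by (\ref{gest}). The errors are summable in $n$. Hence
\[
i\eps^{-2}[\He,\Op(a_\tau)]=\Op(\partial_ph\cdot\partial_qa_\tau-\partial_qh\cdot\partial_pa_\tau)+\mathcal O(\eps^{1/10})=-\Op(\partial_\tau a_\tau)+\mathcal O(\eps^{1/10}).
\]
For $\|\psi_0\|\le1$ the function $\psi(t)=\Op(a_{\eps^2t})e^{-i\He t}\psi_0$ thus satisfies
\[
\|(i\partial_t-\He)\psi(t)\|\le C\eps^{2+1/10},
\]
and (\ref{main2}) follows by integration.

Moreover, $\psi(t)$ is supported in a set $\mathcal G$ on which $d(x)\ge d_0/\eps$ and $|x|\le C/\eps$. By Propositions \ref{dress} and \ref{coul}, Assumption {\bf A} holds for this set with $\alpha=1/40$. Theorem \ref{adiab} gives (\ref{result}), and together with (\ref{main2}) this gives (\ref{main1}).
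\end{proof}

\section{The ground state of the interacting field}

\subsection{Kernels and convexity}

We write $A\lesssim B$ for $A\le CB$. Fix a small $\beta>0$. An exponent $a\pm$ stands for $a\pm c\beta$, with an absolute constant $c$ that may grow from line to line. Only finitely many such losses occur, and we choose $\beta$ so that each is below $10^{-3}$.

The norm of $\ell^r(\Lambda)$ is $\|\cdot\|_r$, and $\|\cdot\|_{L^p}$ refers to a probability measure. For $z=(t,y)\in\R\times\Lambda$ put $|z|=|t|+|y|$ and $\jb z=1+|z|$. A bond $(y,\nu)$ is located at $y$. By $\delta_y$ we mean the projection onto $X$ of the indicator function of $y$. In this section $q$ is a Fourier variable, and $\omega(q)$ is comparable to $|q|$.

Balls of radius $r\ge1$ have volume $\lesssim r^n$, with $n=3$ in $\Lambda$ and $n=4$ in $\R\times\Lambda$. This implies the convolution bound
\begin{equation}\label{conv}
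(R+|\cdot|)^{-a}*\jb\cdot^{-b}\lesssim(R+|\cdot|)^{n-a-b},\qquad R\ge1,\quad a,b<n<a+b,
\end{equation}
which we use without further comment.

Let $m$ be a Fourier multiplier of order $n\in[-2,2]$, that is, $|\partial^\alpha m(q)|\lesssim|q|^{n-|\alpha|}$ for $q\ne0$. Then
\begin{equation}\label{ker}
|(m\,e^{-t\omega}\delta_0)(y)|\lesssim\jb{(t,y)}^{-3-n},\qquad t\ge0 .
\end{equation}
Indeed, integration by parts and Poisson summation bound the dyadic piece $|q|\sim\lambda$ by $\lambda^{3+n}e^{-c\lambda t}(1+\lambda|y|)^{-10}$, and one sums over $M^{-1}\lesssim\lambda\lesssim1$. Comparing these pieces with those of the Green function of $\Z^3$ also gives
\begin{equation}\label{green}
(\omega^{-2}\delta_0)(y)=(4\pi|y|)^{-1}+\mathcal O(|y|^{-2}+M^{-1}),\qquad y\neq0 .
\end{equation}
By (\ref{ker}) and the weak Young inequality,
\begin{equation}\label{sob}
\|\omega^{-1/2}g\|_2\lesssim\|g\|_{3/2},\qquad\|\omega^{-1}g\|_2\lesssim\|g\|_{6/5},\qquad g\in X .
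\end{equation}

For a source $J\in X$ let $H(J)=H_{\rm f}+\langle J,\phi\rangle$. Denote its ground state by $\Omega_J$, its ground state energy by $E(J)$, and put $\mu_J=\Omega_J^2\,d\phi$. The configuration $x$ corresponds to $J=\sum_je_j\delta_{x_j}$. We identify $f\in L^2(\mu_J)$ with $f\Omega_J$. Then $K=H(J)-E(J)$ has the quadratic form $\frac12\int\|\partial f\|_2^2\,d\mu_J$, where $\partial f\in X$ is the gradient in $\phi$, and $Q$ subtracts the mean.

\begin{lem}\label{convex}
Let $\omega_\pm=(1\pm\eta)^{1/2}\omega$. For $t\ge0$ and all $J,J'$, the function $U=-\log e^{-tH(J)}\Omega_{J'}$ satisfies $\omega_-\le\partial^2U\le\omega_+$. With $\mu=\mu_J$,
\begin{align}
{\rm Var}_\mu f&\le\textstyle\int\|\omega^{-1/2}\partial f\|_2^2\,d\mu,\label{poin}\\
\textstyle\int\|\omega^{1/2}\partial f\|_2^2\,d\mu&\le4\|Kf\|_{L^2}^2,\label{boch}\\
\|K^{-1/2}Qf\|_{L^2}^2&\le\textstyle\int\|\omega^{-1}\partial f\|_2^2\,d\mu .\label{hm1}
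\end{align}
If $\|\omega^{-1/2}\partial f\|_2\le\lambda$ everywhere, then
\begin{equation}\label{herbst}
\textstyle\int e^{Qf}d\mu\le e^{\lambda^2/2}.
\end{equation}
The same holds with $V(\nabla\phi+\theta)$ in place of $V(\nabla\phi)$, for constant $\theta\in\R^3$.
\end{lem}

\begin{proof}
The first part is the argument of Brascamp and Lieb \cite{BL}. The potential $\mathcal V$ of $H(J)$ has Hessian between $\omega_-^2$ and $\omega_+^2$. Let $\Omega_\pm=\exp(-\frac12\langle\phi,\omega_\pm\phi\rangle)$. By the Feynman--Kac formula, $\Omega_\pm^{-1}e^{-tH(J)}(\Omega_\pm g)$ is a constant times
\[
\E\Big[g(\phi_t)\exp\Big(-\int_0^t\big(\mathcal V(\phi_s)-\tfrac12\|\omega_\pm\phi_s\|_2^2\big)ds\Big)\Big].
\]
Here $\phi_s$ is an Ornstein--Uhlenbeck process, which is affine in its starting point. For the sign $+$ this map preserves log-convexity, by H\"older's inequality. For the sign $-$ it preserves log-concavity, because marginals of log-concave functions are log-concave. Hence the semigroups preserve the Hessian bounds. So do their normalized limits as $t\to\infty$, which produce the ground states.

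In particular $\mu=e^{-S}d\phi$ with $\partial^2S\ge\omega$. For such a measure one has the Brascamp--Lieb inequality ${\rm Var}\,f\le\int\langle\partial f,(\partial^2S)^{-1}\partial f\rangle d\mu$, Bochner's inequality $4\|Kf\|^2\ge\int\langle\partial f,\partial^2S\,\partial f\rangle d\mu$, and Herbst's bound (\ref{herbst}); see \cite{BL,BGL}. This gives (\ref{poin}) and (\ref{boch}).

For (\ref{hm1}), consider the stationary process generated by $-K$ on $[0,T]$, and discretize its Feynman--Kac measure with time step $h$. The kinetic and boundary terms of the action are convex, and the potential contributes at least $h\omega_-^2$ to the Hessian on each time slice. The Brascamp--Lieb inequality gives, as $h\to0$,
\[
{\rm Var}\int_0^Tf(\phi_t)\,dt\le T\int\|\omega_-^{-1}\partial f\|_2^2\,d\mu .
\]
The left side divided by $T$ tends to $2\|K^{-1/2}Qf\|^2$ as $T\to\infty$.
\end{proof}

\subsection{Response to a change of the source}

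A \emph{history} is a source $J_t$ that equals some $J$ for $t<s$ and some $J'$ for $t\ge s$. The constant case $J=J'$ is allowed. Put $U_t=-\log e^{-(s-t)_+H(J)}\Omega_{J'}$ and consider
\[
d\phi_t=-\partial U_t(\phi_t)\,dt+dB_t,
\]
where $B$ is a Brownian motion in $X$. Time runs either through $I=[0,\infty)$, with a deterministic starting point, or through $I=\R$.

For fixed $M$ the drift is Lipschitz and strongly monotone, by Lemma \ref{convex}. So in both cases there is a unique adapted solution with bounded second moments. It is the Doob transform of the Feynman--Kac evolution. For $I=\R$ its law at time $s$ is therefore proportional to $\Omega_J\Omega_{J'}\,d\phi$, and for a constant history it is stationary with law $\mu_J$. All processes below are driven by the same $B$.

Let $W(r)=V'(r)-r$. Up to a constant, $\partial_tU+\frac12\Delta_\phi U-\frac12\|\partial U\|_2^2+\mathcal V=0$. Differentiating in $\phi$ and using It\^o's formula, we see that $\pi_t=\partial U_t(\phi_t)$ satisfies
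\[
d\pi_t=-\big(\omega^2\phi_t+\nabla^*W(\nabla\phi_t)+J_t\big)dt+d({\rm martingale}).
\]
Now take two processes $\phi,\phi'$ whose histories differ by $\nabla^*F_t$. Set
\[
u=\phi'-\phi,\qquad r=\pi'-\pi-\omega u,\qquad\Sigma=W(\nabla\phi')-W(\nabla\phi)+F .
\]
Then $\dot u=-\omega u-r$ and $dr=(\omega r-\nabla^*\Sigma)dt+d({\rm martingale})$. Define
\[
(\B g)_t=\int_{I\cap(-\infty,t]}\nabla e^{-(t-t')\omega}g_{t'}\,dt',\qquad(\B^*\Sigma)_t=\int_t^\infty e^{-(t'-t)\omega}\nabla^*\Sigma_{t'}\,dt'.
\]
Let $(\mathsf Eg)_t$ be the conditional expectation of $g_t$ given the noise up to time $t$, and put $\Pi=\B\,\mathsf E\,\B^*$. Since $r$ and $u$ have bounded second moments, the two differential equations give
\begin{equation}\label{fb}
r=\mathsf E\B^*\Sigma,\qquad u_t=e^{-t\omega}u_0-\omega^{-2}\nabla^*(\Pi\Sigma)_t,\qquad\nabla u_t=\nabla e^{-t\omega}u_0-(\Pi\Sigma)_t .
\end{equation}
The terms containing $u_0$ are absent if $I=\R$. Finally, $\Sigma=b\nabla u+F$ with the adapted coefficient $b=\int_0^1W'(\nabla\phi+\lambda\nabla u)\,d\lambda$, and $|b|\le\eta$. Therefore
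\begin{equation}\label{lin}
(1+b\,\Pi)\Sigma=F+b\,\nabla e^{-t\omega}u_0 .
\end{equation}
The bound on $b$ holds whatever the size of the sources. This is why the charges can be arbitrary.

\begin{lem}\label{resp}
There is an absolute $\eta_0>0$ such that the following holds for $\eta\le\eta_0$ and $p\in\{8/\beta,16/\beta\}$. Let $b$ and $\Sigma$ be adapted, with $|b|\le\eta$ and $\Sigma$ having bounded second moments. Suppose that $(1+b\Pi)\Sigma=G$ and $\|G(z)\|_{L^p}\le g(z)$, where $g$ is bounded and constant on the cells $[n,n+1)\times\{y\}$. Then
\begin{align*}
\|\mathsf E\B^*\Sigma(z)\|_{L^p}+\|\Pi\Sigma(z)\|_{L^p}&\lesssim(\jb\cdot^{-4+}*g)(z),\\
\|\omega^{-2}\nabla^*\Pi\Sigma(z)\|_{L^p}&\lesssim(\jb\cdot^{-3+}*g)(z).
\end{align*}
Moreover, on stationary processes $\eta\Pi$ has norm at most $\frac12$ with respect to $\tn\Sigma_m=(\E\|\Sigma_0\|_m^m)^{1/m}$, for $m=2,4$.
\end{lem}

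\begin{proof}
The operator $\B$ has the Fourier multiplier $(e^{iq_\nu}-1)/(iq_0+\omega(q))$, so it is bounded on $L^2(\R\times\Lambda)$. By (\ref{ker}) its kernel is $\mathcal O(\jb z^{-4})$. For $|z|\ge4$ the first derivatives and differences of the kernel are $\mathcal O(\jb z^{-5})$. There is no jump at $t=0$ in this region, since $\nabla\delta_0$ vanishes there. Hence H\"ormander's condition holds uniformly in $M$.

On a doubling metric measure space, an $L^2$-bounded operator whose kernel satisfies H\"ormander's condition in both variables is bounded on $L^m$ for $1<m<\infty$, with a bound depending only on $m$ and the constants involved \cite{CW}. The space $\R\times\Lambda$ is doubling uniformly in $M$. So $\B$ and $\B^*$ are bounded on every $L^m$, and $\mathsf E$ is a contraction. Applying this on long time intervals gives the statement on stationary processes.

Following Stein \cite{St}, we now insert the weight $\rho^\gamma$, where $\rho=\jb{z-z_0}$ and $\gamma=4-\beta<4/p'$. Write $\rho'=\jb{z'-z_0}$. The kernel of $\rho^\gamma\B\rho^{-\gamma}-\B$ is bounded by a constant times
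\[
\jb{z-z'}^{-3}\rho^{-1}\ \ {\rm if}\ \tfrac12\le\rho/\rho'\le2,\qquad\rho^{\gamma-4}\rho'^{-\gamma}\ \ {\rm if}\ \rho>2\rho',\qquad\rho'^{-4}\ \ {\rm if}\ \rho'>2\rho .
\]
Integrating it against $\rho'^{-4/p}dz'$ gives $\mathcal O(\rho^{-4/p})$. Integrating it against $\rho^{-4/p'}dz$ gives $\mathcal O(\rho'^{-4/p'})$. By Schur's test it is bounded on $L^p$. The same applies to $\B^*$. Thus $\Pi$ is bounded in the norm $(\E\int|\rho^\gamma\Sigma|^pdz)^{1/p}$, uniformly in $z_0$ and $M$. We choose $\eta_0<\frac14$ so that $\eta_0\Pi$ has norm at most $\frac12$ in all the spaces mentioned.

Decompose $G$ into pieces supported in single cells. For the piece at $z_0$, the Neumann series gives a solution whose $L^p$ norm over the probability space and the cell of $z$ is $\lesssim\jb{z-z_0}^{-\gamma}g(z_0)$. The sum of these solutions equals $\Sigma$. Indeed, the difference solves the homogeneous equation and is square integrable after multiplication by $e^{-\lambda|t|}$, where $\lambda=\frac12\min_{q\ne0}\omega(q)$. In that norm $\|\Pi\|\le4$, by Young's inequality for each Fourier mode, so the difference vanishes.

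The $L^p$ norm of $\Sigma$ on the cell of $z$ is therefore $\lesssim(\jb\cdot^{-\gamma}*g)(z)$. The pointwise bounds follow from (\ref{ker}) and (\ref{conv}).
\end{proof}

We record two consequences. Adding a particle at $y_1$ corresponds to $F=e_j\nabla\omega^{-2}\delta_{y_1}=\mathcal O(\jb{y-y_1}^{-2})$; call this the case $n=1$. A hop at $y_1$ corresponds to an $F$ supported on one bond; call this the case $n=2$. Suppose that the change is made for all times or from some time on, and that $u_0=0$ or $I=\R$. Then
\begin{equation}\label{static}
\|u_t(y)\|_{L^p}\lesssim\jb{y-y_1}^{-n+},\qquad\|\nabla u_t(y)\|_{L^p}\lesssim\jb{y-y_1}^{-n-1+}.
\end{equation}

Next, let $(\phi,\phi')$ and $(\tilde\phi,\tilde\phi')$ be two pairs on $[0,\infty)$ with the same $F$ and with $u_0=\tilde u_0=0$. By (\ref{lin}),
\[
(1+\tilde b\Pi)(\Sigma-\tilde\Sigma)=(b-\tilde b)\nabla u .
\]
Since $V'''$ is bounded, $|b-\tilde b|\lesssim|\nabla(\tilde\phi-\phi)|+|\nabla(\tilde\phi'-\phi')|$. With $p=16/\beta$, H\"older's inequality and Lemma \ref{resp} give
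\begin{equation}\label{second}
|r_0(y)-\tilde r_0(y)|\lesssim(\jb\cdot^{-4+}*g)(0,y)
\end{equation}
for any majorant $g$ of $\big(\|\nabla(\tilde\phi-\phi)\|_{L^p}+\|\nabla(\tilde\phi'-\phi')\|_{L^p}\big)\|\nabla u\|_{L^p}$.

\subsection{Proof of Proposition \ref{dress}}

We may assume that $L$ is large and $\eps$ is small.

\medskip\noindent\emph{Step 1: one hop.} Let $J'$ arise from $J$ by a hop at $y_0$. With $K=H(J)-E(J)$ and $Z=\langle\Omega_J,\Omega_{J'}\rangle$ define
\[
f_s=\frac{e^{-sK}\Omega_{J'}}{Z\,\Omega_J},\qquad D_s=\partial\log f_s .
\]
Then $\int f_s\,d\mu_J=1$ and $e^{-sK}Q\Omega_{J'}=Z(f_s-1)\Omega_J$.

Compare the constant history $J$ with the history that switches to $J'$ at time $s$, starting both processes at $\phi$. Then $D_s(\phi)=-r_0$, and $F$ is supported on one bond and in $t\ge s$. Lemma \ref{resp} gives, uniformly in $\phi$,
\begin{equation}\label{D}
|D_s(y)|\lesssim(1+s+|y-y_0|)^{-3+},\qquad\|\nabla u_t(y)\|_{L^p}\lesssim(1+(s-t)_++|y-y_0|)^{-3+}.
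\end{equation}
In particular $\|D_s\|_r\lesssim\jb s^{-3+3/r+}$ for $r\ge9/8$, and $\|\omega^{-1/2}D_s\|_2\lesssim\jb s^{-1+}$ by (\ref{sob}).

Apply (\ref{herbst}) to multiples of $\log f_s$. Together with $\int f_s\,d\mu_J=1$ and Jensen's inequality, it shows that the mean of $\log f_s$ is $\mathcal O(\jb s^{-2+})$, and that for every fixed $m<\infty$
\begin{equation}\label{f}
\|f_s-1\|_{L^m(\mu_J)}\lesssim\jb s^{-1+}.
\end{equation}
This proves {\bf A}\,(i). Since $Z^{-2}=\int f_0^2\,d\mu_J$, we also get $Z\gtrsim1$. Furthermore $\mu_{J'}=Z^2f_0^2\mu_J$. So two ground state measures related by a bounded number of hops have mutual densities in every $L^m$, with uniform bounds.

\medskip\noindent\emph{Step 2: distant particles.} Let $\tilde J$ arise from $J$ by adding a particle ($n=1$) or by a hop ($n=2$) at $y_1$, where $|y_1-y_0|\gtrsim L$. Let $\tilde f_s$ and $\tilde D_s$ describe the same hop at $y_0$ as before, in the background $\tilde J$. By (\ref{static}) and (\ref{D}) we may use (\ref{second}) with
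\[
g\lesssim\jb{y-y_1}^{-2+}\jb{y-y_0}^{-3+}\lesssim L^{-2+}\big(\jb{y-y_0}^{-3+}+\jb{y-y_1}^{-3+}\big).
\]
The convolution in (\ref{second}) preserves the form of the last bound. So by (\ref{sob}),
\begin{equation}\label{DD}
\sup_\phi\|\omega^{-1/2}(\tilde D_s-D_s)\|_2\lesssim L^{-2+}.
\end{equation}

Now couple $\mu_J$ and $\mu_{\tilde J}$ through the stationary processes, and call the coupled fields $\phi$ and $\tilde\phi$. By (\ref{D}) and (\ref{static}),
\begin{equation}\label{coup}
\|\log\tilde f_s(\tilde\phi)-\log\tilde f_s(\phi)\|_{L^p}\lesssim\sum_y\jb{y-y_0}^{-3+}\jb{y-y_1}^{-n+}\lesssim L^{-n+}.
\end{equation}
By (\ref{DD}) and (\ref{herbst}), $\log\tilde f_s(\phi)-\log f_s(\phi)$ is a constant $c$ up to an error $L^{-2+}$ in $L^p$. Thus
\[
|\tilde f_s(\tilde\phi)-e^cf_s(\phi)|\le\mathcal R\,\big(\tilde f_s(\tilde\phi)+e^cf_s(\phi)\big),\qquad\|\mathcal R\|_{L^p}\lesssim L^{-n+}.
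\]
Taking expectations shows that $|c|\lesssim L^{-n+}$. Hence
\begin{equation}\label{ff}
\|\tilde f_s(\tilde\phi)-f_s(\phi)\|_{L^4}\lesssim L^{-n+}.
\end{equation}

All our quantities are covariant under a simultaneous translation of all particles. Therefore a hop of particle $j$ is equivalent, up to a translation, to $N-1$ opposite hops of the other particles. We call this the \emph{translation argument}.

As $Z^{-2}=\E f_0^2$, the first bound in (\ref{Zest}) follows from (\ref{ff}) by adding the other particles one at a time. The second follows from (\ref{ff}) with $n=2$, combined with the translation argument if $l$ moves particle $j$.

Write $f_s^{x,k}$ and $D_s^{x,k}$ for the functions belonging to the hop $k$ from $x$. Then
\[
\gamma_{lk}(x)=Z_l(x)Z_k(x)\int_0^\infty c_s(x)\,ds,\qquad c_s(x)=\int f_0^{x,l}f_s^{x,k}\,d\mu_x-1,
\]
and $|c_s|\lesssim\jb s^{-2+}$ by the semigroup property and (\ref{f}). If $k$ and $l$ move the same particle, then (\ref{ff}) and the translation argument give $|c_s(x+l')-c_s(x)|\lesssim L^{-2+}$.

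If they move different particles, then $c_s(x)$ itself is $\mathcal O(L^{-2+})$. Indeed, $f_0^{x,l}\mu_x$ is the law at time zero of the process on $\R$ that switches from $x$ to $x+l$ at that time. Couple this process to the stationary one. As in (\ref{coup}), the two values of $\log f_s^{x,k}$ differ by $\mathcal O(L^{-2+})$ in $L^p$, and the claim follows from (\ref{f}) and H\"older's inequality.

In both cases (\ref{gest}) follows, because $\int_0^\infty\min(\jb s^{-2+},L^{-2+})\,ds\lesssim L^{-1+}$.

\medskip\noindent\emph{Step 3: soft excitations are almost linear.} In the setting of Step 1, let $s\ge1$ and $\bar D_s=\int D_s\,d\mu_J$. Let $\mathsf t$ be a unit translation of $\Lambda$. We claim that
\begin{equation}\label{linear}
\Big(\int\|\omega^{-1/2}(D_s-\bar D_s)\|_2^2\,d\mu_J\Big)^{1/2}+\|\omega^{-1/2}(\mathsf t-1)\bar D_s\|_2\lesssim s^{-5/4+}.
\end{equation}
This improves on the bound $s^{-1+}$ that holds for $D_s$ itself.

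We have $D_s=\partial f_s-(f_s-1)D_s$. After applying $\omega^{-1/2}$, the last term is $\mathcal O(s^{-2+})$ in $L^2(\mu_J;\ell^2)$. By (\ref{boch}) and (\ref{f}), the norm of $\omega^{1/2}\partial f_s$ in this space is at most
\[
2\|Kf_s\|\lesssim s^{-1}\|f_{s/2}-1\|\lesssim s^{-2+}.
\]
Put $R=s^{1/2}$ and $\Theta=e^{-R\omega}$. Since $|\mathsf t-1|\le\omega$ and $1-\Theta\le R\omega$, the norms of $\omega^{-1/2}(\mathsf t-1)D_s$ and $\omega^{-1/2}(1-\Theta)D_s$ are $\lesssim s^{-2+}$ and $\lesssim s^{-3/2+}$. By Jensen's inequality the same bounds hold for $\bar D_s$. It remains to estimate $Y=\Theta(D_s-\bar D_s)$.

Fix $y_1$ and let $v=\Theta\delta_{y_1}$. By the symmetry of second derivatives, $\partial Y(y_1)$ is the derivative of $D_s$ in the direction $v$. We apply (\ref{second}) to the pairs started at $\phi$ and at $\phi+\lambda v$. By (\ref{ker}), (\ref{fb}), (\ref{lin}) and Lemma \ref{resp}, both $\nabla(\tilde\phi-\phi)$ and $\nabla(\tilde\phi'-\phi')$ are $\lesssim\lambda(R+|z-(0,y_1)|)^{-4+}$ in $L^p$. In view of (\ref{D}) we can take
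\[
g(z)\lesssim\lambda s^{-3+}(R+|z-(0,y_1)|)^{-4+}+\lambda\,1_{\{t>s/2\}}\,t^{-4+}\jb{y-y_0}^{-3+}.
\]
Performing the convolution and letting $\lambda\to0$, we obtain
\[
|\partial Y(y_1)|(y)\lesssim s^{-3+}(R+|y-y_1|)^{-4+}+s^{-4+}(s+|y-y_0|)^{-3+}.
\]
The $\ell^{3/2}$ norm of the right side is $\lesssim s^{-4+}$.

Put $a(y_1)=\|Y(y_1)\|_{L^2(\mu_J)}$. By (\ref{poin}) and (\ref{sob}), $\|a\|_\infty\lesssim s^{-4+}$. On the other hand $\Theta$ is convolution with a probability measure, so (\ref{D}) gives $\|a\|_{9/8}\lesssim s^{-1/3+}$. By (\ref{sob}) and the inequalities of Minkowski and H\"older,
\[
\Big(\int\|\omega^{-1/2}Y\|_2^2\,d\mu_J\Big)^{1/2}\lesssim\|a\|_{3/2}\le\|a\|_{9/8}^{3/4}\|a\|_\infty^{1/4}\lesssim s^{-5/4+}.
\]
This proves (\ref{linear}).

\medskip\noindent\emph{Step 4: soft excitations do not notice a hop.} For $d(x)\ge L$ and $s\ge1$ we claim that
\begin{equation}\label{shift}
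\big({\rm Var}_{\mu_{x+l}}(f_s^{x+l,k}-f_s^{x,k})\big)^{1/2}\lesssim s^{-9/8+}+L^{-2+}.
\end{equation}
By (\ref{poin}), and since $\partial f_s$ can be replaced by $D_s$ as in Step 3, it suffices to prove this bound for $\omega^{-1/2}(D_s^{x+l,k}-D_s^{x,k})$ in $L^2(\mu_{x+l};\ell^2)$. If $k$ and $l$ move different particles, it follows from (\ref{DD}).

Otherwise let $x'$ be obtained from $x$ by translating all particles in the direction of $l$. By (\ref{DD}) we may replace $D_s^{x+l,k}$ by $D_s^{x',k}$. Covariance gives $\bar D_s^{x',k}=\mathsf t\bar D_s^{x,k}$, so
\[
D_s^{x',k}-D_s^{x,k}=(D_s^{x',k}-\bar D_s^{x',k})+(\mathsf t-1)\bar D_s^{x,k}-(D_s^{x,k}-\bar D_s^{x,k}).
\]
Apply $\omega^{-1/2}$. The middle term is covered by (\ref{linear}). The outer terms are $\mathcal O(s^{-1+})$ uniformly in $\phi$, and $\mathcal O(s^{-5/4+})$ in $L^2(\mu_{x'})$ and $L^2(\mu_x)$, respectively. Hence they are $\mathcal O(s^{-9/8+})$ in the corresponding $L^4$ spaces. By the last statement of Step 1 the same bound holds in $L^2(\mu_{x+l})$. This proves (\ref{shift}).

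\medskip\noindent\emph{Step 5: verification of {\bf A}\,{\rm(iii)}.} Let $L=d_0/\eps$ and $[v]=\|\eps(K_x+\eps)^{-1}Q_xv\|$. By the spectral theorem, (\ref{hm1}) and (\ref{sob}),
\begin{equation}\label{two}
[v]\le\|v\|,\qquad[f\Omega_x]\lesssim\eps^{1/2}\Big(\int\|\partial f\|_{6/5}^2\,d\mu_x\Big)^{1/2}.
\end{equation}
By (\ref{Zest}) we may replace $Z_k(x+l)$ by $Z_k(x)$ and $Z_l(x+k)$ by $Z_l(x)$, at the cost of an error $\mathcal O(\eps)$. Since $\Omega_{x+l}=Z_l(x)f_0^{x,l}\Omega_x$, the vector to be estimated then becomes $Z_k(x)\int_0^\sigma(v_s+v_s')\,ds$, where
\[
v_s=(f_s^{x+l,k}-f_s^{x,k})\,\Omega_{x+l},\qquad v_s'=Z_l(x)(f_s^{x,k}-1)(f_0^{x,l}-1)\,\Omega_x .
\]
All the functions $f$ here have bounded moments, and their logarithmic gradients are bounded in $\ell^{6/5}$. So (\ref{two}) gives $[v_s]+[v_s']+[\Omega_{x+l}]\lesssim\eps^{1/2}$. The interval $s\le\eps^{-1/4}$ therefore contributes $\mathcal O(\eps^{1/4})$.

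Let $s>\eps^{-1/4}$. The mean of $f_s^{x+l,k}-f_s^{x,k}$ under $\mu_{x+l}$ is $\mathcal O(s^{-1+})$. By (\ref{shift}),
\[
[v_s]\lesssim\eps^{1/2}s^{-1+}+s^{-9/8+}+\eps^{2-}.
\]
For $v_s'$ put $a=f_s^{x,k}-1$ and $G=\int_0^\sigma(f_{s'}^{x,l}-1)\,ds'$. Then
\[
f_0^{x,l}-1=K_xG+(f_\sigma^{x,l}-1),
\]
and the second term contributes $\mathcal O(s^{-1+}\sigma^{-1+})$ to $[v_s']$. By (\ref{D}) and (\ref{f}), the norms of $\partial G$ and $\partial a$ in $L^4(\mu_x;\ell^2)$ are $\lesssim1$ and $\lesssim s^{-3/2+}$.

We test $aK_xG$ against $\chi=\eps(K_x+\eps)^{-1}Q_x\psi$, with $\psi$ real and $\|\psi\|=1$. Then $\|\chi\|\le1$ and $\int\|\partial\chi\|_2^2\,d\mu_x\le\eps$. Integration by parts gives
\[
\Big|\int\chi\,a\,K_xG\,d\mu_x\Big|=\frac12\Big|\int\big(a\langle\partial\chi,\partial G\rangle+\chi\langle\partial a,\partial G\rangle\big)d\mu_x\Big|\lesssim\eps^{1/2}s^{-1+}+s^{-3/2+}.
\]
Integrating all these bounds over $\eps^{-1/4}<s<\eps^{-3/2}$ yields $\mathcal O(\eps^{1/32-})$. This proves {\bf A}\,(iii) with $\alpha=1/40$.\hfill$\square$

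\subsection{Proof of Proposition \ref{coul}}

All processes in this subsection are stationary. Let $\phi$ be the process without source, and now let $b=W'(\nabla\phi)$. Put $\bar\phi_J=\int\phi\,d\mu_J$, so that $\bar\phi_0=0$. By the Feynman--Hellmann formula,
\begin{equation}\label{FH}
E(J+\nabla^*F)-E(J)=\int_0^1\langle F,\nabla\bar\phi_{J+\lambda\nabla^*F}\rangle\,d\lambda .
\end{equation}
Together with (\ref{static}) this gives $|E(x+k)-E(x)|\lesssim1$.

\medskip\noindent\emph{Step 1: the stiffness.} We regard $\hat\nu$ as a constant bond field and define $\xi^\nu$ by
\[
\xi^\nu=\hat\nu-\Pi(b\,\xi^\nu).
\]
By Lemma \ref{resp} it exists, and it is covariant under space translations. The norms $\tn\cdot_m$ of a covariant process are $M^{3/m}$ times its moments at one site. So $\xi^\nu$ has bounded fourth moments.

Let $\phi^\theta$ be the process for the potential $V(\nabla\phi+\theta)$ with $\theta=\vartheta\hat\nu$, and put $\xi=\theta+\nabla(\phi^\theta-\phi)$. The derivation of (\ref{fb}) gives
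\[
\xi=\theta-\Pi\big(W(\nabla\phi+\xi)-W(\nabla\phi)\big).
\]
Hence $\xi=\mathcal O(\vartheta)$ in $L^4$ at each site. By Taylor's formula and Lemma \ref{resp}, $\xi=\vartheta\xi^\nu+\mathcal O(\vartheta^2)$ in $L^2$, and therefore
\begin{equation}\label{tilt}
W(\nabla\phi^\theta+\theta)-W(\nabla\phi)=\vartheta\,b\,\xi^\nu+\mathcal O(\vartheta^2)\quad\mbox{in }L^2 .
\end{equation}
The $\theta$-gradient of the energy per site in (\ref{kappa}) is $\E V'(\nabla\phi^\theta+\theta)$. Also $\E\xi^\nu=\hat\nu$, because gradients sum to zero. Thus
\begin{equation}\label{kform}
(\kappa-1)\hat\nu=\E[b\,\xi^\nu],
\end{equation}
and in particular $|\kappa-1|\le2\eta$.

Let $\zeta^\nu=b\xi^\nu-(\kappa-1)\hat\nu$ and $\hat\zeta^\nu(q)=M^{-3}\sum_ye^{-iq\cdot y}\zeta^\nu(y)$. By (\ref{poin}), each Fourier coefficient of either term on the left of (\ref{tilt}) has variance $\lesssim M^{-3}$. For $M^{-1}\le\rho\le1$ we conclude from Parseval's identity that
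\begin{equation}\label{spec}
\sum_{|q|\le\rho}\E|\hat\zeta^\nu(q)|^2\lesssim\vartheta^2+\vartheta^{-2}\rho^3\lesssim\rho^{3/2},
\end{equation}
where we chose $\vartheta=\rho^{3/4}$.

\medskip\noindent\emph{Step 2: smooth charges.} Let $J\in X$ and $F=\nabla\omega^{-2}J$. We claim that
\begin{equation}\label{hom}
\Big|E(J)-E(0)+\frac{\|F\|_2^2}{2\kappa}\Big|\lesssim\|F\|_2\big(\|F\|_4^2+\|\omega^{3/4}F\|_2\big).
\end{equation}
Let $\xi$ now be the gradient of the difference between the process with source $J$ and $\phi$. By (\ref{fb}) and Lemma \ref{resp}, $\tn\xi_4\lesssim\|F\|_4$. Taylor's formula then gives
\[
\tn{\xi+\Pi(b\xi+F)}_2\lesssim\|F\|_4^2 .
\]
We compare $\xi$ with $\xi^{\rm app}=\sum_\nu\theta_\nu\xi^\nu$, where $\theta_\nu(y)=-F(y,\nu)/\kappa$. The operator $\Pi$ annihilates constant bond fields and is the identity on static deterministic gradients. Using (\ref{kform}) we obtain
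\[
\xi^{\rm app}+\Pi(b\xi^{\rm app}+F)=\kappa\theta+F+\sum_\nu[\Pi,\theta_\nu]\zeta^\nu=\sum_\nu[\Pi,\theta_\nu]\zeta^\nu .
\]

On the spatial Fourier mode $q'$, $\Pi$ acts as $\Pi_{q'}=\B_{q'}\mathsf E\B_{q'}^*$. Here $\B_{q'}$ is the convolution in time with multiplier $(e^{iq'_\nu}-1)/(iq_0+\omega(q'))$. From this formula,
\[
\|\Pi_{q'+q}-\Pi_{q'}\|\lesssim\min(1,|q|/|q'|)
\]
on square integrable stationary processes. The random variables $(\Pi_{q'+q}-\Pi_{q'})\hat\zeta^\nu(q')$ with different $q'$ are orthogonal, since they transform under different characters of the translation group. By a dyadic decomposition and (\ref{spec}),
\[
\tn{[\Pi,\theta_\nu]\zeta^\nu}_2^2\lesssim M^3\sum_{q\neq0}|\hat\theta_\nu(q)|^2\sum_{q'}\min\Big(1,\frac{|q|^2}{|q'|^2}\Big)\E|\hat\zeta^\nu(q')|^2\lesssim\|\omega^{3/4}F\|_2^2 .
\]
Now invert $1+\Pi b$ and take expectations. As $\E\xi=\nabla\bar\phi_J$ and $\E\xi^{\rm app}=-F/\kappa$, we get
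\[
\|\nabla\bar\phi_J+F/\kappa\|_2\lesssim\|F\|_4^2+\|\omega^{3/4}F\|_2 .
\]
Applying this to $\lambda J$ and inserting it into (\ref{FH}) proves (\ref{hom}).

\medskip\noindent\emph{Step 3: point charges.} We may assume that $L$ is large. Define the interaction energy
\[
\mathcal E(J_1,\dots,J_N)=E\Big(\sum_jJ_j\Big)-E(0)-\sum_j\big(E(J_j)-E(0)\big).
\]
For $J_j=e_j\delta_{x_j}$ we denote it by $\mathcal E(x)$. It differs from $E(x)$ by a constant.

Spread each charge uniformly over a cube of side $R\sim L^{3/4}$ around $x_j$. Transporting the charge along lattice paths, we can write the new source as $J_j^R=J_j+\nabla^*F_j$, with $F_j$ supported in the cube and $\|F_j\|_1\lesssim R$. Along the linear interpolation between the two sets of sources, the derivative of $\mathcal E$ is
\[
\sum_j\big\langle F_j,\nabla\bar\phi_{\sum_iJ_i}-\nabla\bar\phi_{J_j}\big\rangle .
\]
The difference of mean fields is the response to the other charges. By Lemma \ref{resp} it is $\lesssim L^{-2+}$ on the cube around $x_j$. So the spreading changes $\mathcal E$ by $\mathcal O(RL^{-2+})$.

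For the spread charges, $|\nabla\omega^{-2}J_j^R(y)|\lesssim(R+|y-x_j|)^{-2}$. The fields $F$ to which we apply (\ref{hom}) therefore satisfy
\[
\|F\|_2\lesssim R^{-1/2},\qquad\|F\|_4^2\lesssim R^{-5/2},\qquad\|\omega F\|_2\lesssim R^{-3/2},
\]
and the error in (\ref{hom}) is $\mathcal O(R^{-7/4})$. With (\ref{green}) and $M\ge L^2$ we arrive at
\begin{equation}\label{C0}
|\mathcal E(x)-V_{\rm C}(x)|\lesssim RL^{-2+}+R^{-7/4}\lesssim L^{-5/4+}.
\end{equation}

To pass from energies to forces we bound second differences. By (\ref{FH}) and (\ref{static}) with $n=2$, the difference $E(x+k)-E(x)$ changes by $\mathcal O(L^{-3+})$ under a hop of another particle. By the translation argument the same is true for a hop of the same particle. Hence all second differences of $\Delta=\mathcal E-V_{\rm C}$ are $\mathcal O(L^{-3+})$.

These bounds and (\ref{C0}) remain valid along the $n\sim L^{7/8}$ consecutive hops from $x$ to $x+nk$. Therefore
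\[
|\Delta(x+k)-\Delta(x)|\lesssim n^{-1}|\Delta(x+nk)-\Delta(x)|+nL^{-3+}\lesssim L^{-17/8+}.
\]
Since $V_{\rm C}(x+k)-V_{\rm C}(x)=k\cdot\nabla V_{\rm C}(x)+\mathcal O(L^{-3})$, the proposition follows.\hfill$\square$

\end{document}
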